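# A short proof of the Iagar–Laurençot theorem on eternal solutions of a porous medium equation with strong absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iagar and Laurençot proved that the equation $\partial_tu=\Delta u^m-|x|^\sigma u^q$, with $m>1$, $0<q<1$ and $\sigma=2(1-q)/(m-1)$, has a compactly supported exponential self-similar solution, positive at the origin, for exactly one similarity exponent. We give a short, self-contained proof. It rests on a scalar first-order equation in which the exponent is an additive constant. It needs no asymptotic expansion at the interface and no case distinction on $m+q$.

## 1. Introduction

Fix $N\ge1$, $m>1$ and $0<q<1$, and put
$$
k=\frac2{m-1},\qquad \sigma=k(1-q),\qquad a=km=k+2,\qquad b=k+N .
$$
The ansatz $u(t,x)=e^{-\alpha t}f(|x|e^{\beta t})$ with $\alpha=k\beta$ reduces
$$
\partial_tu=\Delta u^m-|x|^\sigma u^q \tag{1}
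$$
to the equation
$$
F''+\frac{N-1}{\xi}F'+k\beta f-\beta\xi f'-\xi^\sigma f^q=0,\qquad F=f^m. \tag{2}
$$

A *profile with exponent* $\beta\in\mathbb R$ is a compactly supported function $f\ge0$ on $[0,\infty)$ such that

- $F\in C^1([0,\infty))$, $f(0)=1$ and $f'(0)=0$;
- $f$ is a $C^2$ solution of (2) on $\{\xi>0: f(\xi)>0\}$.

The condition $F\in C^1$ is the usual continuity of the flux. Without it, (2) fails at the edge of the support even in the sense of distributions.

**Theorem.** *There is exactly one $\beta^*\in\mathbb R$ for which a profile exists, and this profile $f^*$ is unique. Moreover, $\beta^*>0$, $f^*$ is non-increasing, $f^*\in C^1([0,\infty))$, $(f^*)^m\in C^2([0,\infty))$, and (2) holds for all $\xi>0$. The function*
$$
U^*(t,x)=e^{-k\beta^*t}f^*(|x|e^{\beta^*t})
$$
*is a classical solution of (1) on $\mathbb R\times\mathbb R^N$.*

Other values $f(0)=A>0$ follow from the scaling $f\mapsto Af(A^{-1/k}\,\cdot)$, which preserves (2).

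**Previous work.** This is the main result of Iagar and Laurençot [1, Theorem 1.1]. Their proof, the only one I know of, has four parts:

1. Shooting in $\beta$, with compact support deduced from the instantaneous shrinking theorem for the PDE (1), proved in [2].
2. A sliding argument that orders the solutions with respect to $\beta$.
3. Exact asymptotics at the interface in each of the regimes $m+q<2$, $m+q=2$ and $m+q>2$, following [2].
4. For $m+q<2$, a second-order expansion, obtained from the stable manifold theorem for a three-dimensional system.

The sequel [3] studies dead-core profiles for $m+q>2$ by phase-plane methods.

**What is new.** The contribution is the proof. Existence comes from a scalar first-order equation whose right-hand side has a locally integrable bound independent of the unknown. Uniqueness comes from one identity, (12), which replaces parts 2–4. Beyond calculus, we use only the Cauchy–Lipschitz theorem with continuous dependence on a parameter, and the Arzelà–Ascoli theorem.

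The uniqueness argument in [1] compares non-increasing profiles with positive exponents. Ours needs neither assumption. The interface expansions in [1] are of independent interest, but they are not part of the theorem and we do not reprove them.

**Sources of ideas.** Reductions of (2), or of its analogue with a source term, to an autonomous planar system appear in [3, 4], and [4] notes the link with travelling waves. From travelling-wave theory we borrow three classical ideas: writing an orbit as a graph (see [5, 6]), comparing orbits with different speeds [5], and determining the speed first on a bounded interval [7]. No result of these papers is used.

## 2. Reduction to a first-order equation

Where $\xi>0$ and $f>0$, set
$$
w=\xi^{-k}f,\qquad y=-\xi^{-k-1}F',
$$
and let a dot denote $\xi\,d/d\xi$. Then $w^m=\xi^{-a}F$, and
$$
F''+\frac{N-1}\xi F'=-\xi^k(\dot y+by),\qquad kf-\xi f'=-\xi^k\dot w,\qquad \xi^\sigma f^q=\xi^kw^q .
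$$
Hence (2) is equivalent to the system
$$
mw^{m-1}\dot w=-(aw^m+y),\qquad \dot y+\beta\dot w=-(by+w^q), \tag{3}
$$
whose first equation restates the definition of $y$. We look for an orbit of the form $y=Y(w)$, which leads to
$$
Y'+\beta=H(w,Y),\qquad H(w,y):=\frac{mw^{m-1}(by+w^q)}{aw^m+y}. \tag{4}
$$
For $w>0$ and $y\ge0$,
$$
0<H(w,y)\le mbw^{m-1}+\frac{mw^{m+q-1}}{aw^m+y}\le h(w):=mbw^{m-1}+\frac{w^{q-1}}k . \tag{5}
$$
Since $q>0$, the function $G(w):=\int_0^wh(z)\,dz$ is finite.

We also need one fact at the origin. Let $f$ be a positive solution of (2) for small $\xi>0$, with $f\to1$ and $F'\to0$ as $\xi\to0$. Multiplying (2) by $\xi^{N-1}$ and integrating gives
$$
\xi^{N-1}F'(\xi)-\beta\xi^Nf(\xi)=\int_0^\xi r^{N-1}\big(r^\sigma f^q-b\beta f\big)\,dr. \tag{6}
$$
Dividing by $\xi^N$, we get $F'/\xi\to\beta-b\beta/N=-k\beta/N$. Thus
$$
w\to\infty\quad\text{and}\quad \frac yw=-\frac{F'}{\xi f}\to\frac{k\beta}N\qquad\text{as }\xi\to0. \tag{7}
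$$

## 3. Existence

**Lemma.** *For some $\beta=\beta^*\ge0$, equation (4) has a solution $Y\ge0$ on $(0,\infty)$ with $Y(w)\to0$ as $w\to0$ and $Y(w)=O(w)$ as $w\to\infty$.*

*Proof.* In this proof, set $H(w,y)=H(w,0)=w^{q-1}/k$ for $y<0$, so that $0<H\le h$ everywhere. Let $n\ge2$. On $[1/n,n]\times\mathbb R$, the function $H$ is continuous, bounded and Lipschitz in $y$. So for each $\beta$, equation (4) has a unique solution on $[1/n,n]$ with $Y(1/n)=0$, and
$$
Y(w)+\beta\Big(w-\frac1n\Big)=\int_{1/n}^wH(z,Y(z))\,dz\le G(w). \tag{8}
$$
The value $Y(n)$ is continuous in $\beta$. By (8), it is positive for $\beta=0$ and negative for large $\beta$. Choose $\beta_n>0$ whose solution $Y_n$ satisfies $Y_n(n)=0$.

On a component of $\{Y_n<0\}$, the derivative $Y_n'=w^{q-1}/k-\beta_n$ would be decreasing. Then $Y_n$ would be concave there and zero at both endpoints, which is incompatible with being negative. Hence $Y_n\ge0$. Now (8), used for general $w$ and for $w=2$, gives
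$$
0\le Y_n\le G,\qquad 0<\beta_n\le G(2).
$$

Fix $C>kG(2)/N$. As $w\to\infty$, we have $H(w,Cw)\to Cb/k=C+CN/k$. So there is $w_0\ge1$, independent of $n$, such that $H(w,Cw)>C+G(2)$ for $w\ge w_0$. For $n>w_0$, the function $Y_n(w)-Cw$ therefore has positive derivative at each of its zeros in $[w_0,n]$. Since it is negative at $w=n$, it cannot have a last zero. Thus $Y_n(w)<Cw$ on $[w_0,n]$.

Finally, $|Y_n'|\le h+G(2)$. By the Arzelà–Ascoli theorem, along a subsequence $\beta_n\to\beta^*$ and $Y_n\to Y$ locally uniformly on $(0,\infty)$. The limit solves (4), as the integral form of the equation shows. It satisfies $0\le Y\le G$, and $Y(w)\le Cw$ for $w\ge w_0$. ∎

Fix such a pair $(\beta^*,Y)$ for the rest of the paper, and put $Y(0)=0$.

**Construction of the profile.** For $w>0$ define
$$
I(w)=\int_w^\infty\frac{Y(z)\,dz}{z\,(az^m+Y(z))},\qquad R(w)=\Big(\frac{e^{-I(w)}}w\Big)^{1/k}.
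$$
The integral converges because its integrand is $O(z^{-m})$ at infinity. We have $R(w)\to0$ as $w\to\infty$, and
$$
-\frac{R'(w)}{R(w)}=\frac1{kw}\Big(1-\frac{Y}{aw^m+Y}\Big)=\frac{mw^{m-1}}{aw^m+Y}=:\rho(w)>0. \tag{9}
$$
So $R$ is a decreasing $C^2$ diffeomorphism of $(0,\infty)$ onto an interval $(0,\xi_0)$, with $\xi_0\le\infty$. Let $w(\xi)$ be its inverse, and set
$$
f^*(\xi)=\xi^kw(\xi)=e^{-I(w(\xi))},\qquad F=(f^*)^m .
$$
Since $\dot w=-1/\rho(w)$ and $Y'+\beta^*=(bY+w^q)\rho$, the pair $(w,Y(w))$ solves (3) with $\beta=\beta^*$. Hence $f^*$ solves (2) on $(0,\xi_0)$, and
$$
F'=-\xi^{k+1}Y(w)=-\xi f^*\,\frac{Y(w)}w\le0. \tag{10}
$$
As $\xi\to0$, we have $f^*\to1$ and $F'=O(\xi)$, so (6) and (7) apply. If $\beta^*$ were zero, (6) would give $F'>0$, contrary to (10). Therefore
$$
\beta^*>0,\qquad \lim_{w\to\infty}\frac{Y(w)}w=\frac{k\beta^*}N. \tag{11}
$$

**Compact support.** Put $P(w)=Y(w)+\beta^*w>0$, so that $P'=H(w,Y)\ge w^q\rho>0$. Where $Y\ge w$, we have $\rho\le mw^{m-2}$. Where $Y\le w$, we have $P\le(1+\beta^*)w$, and so $\rho\le(1+\beta^*)^qP^{-q}P'$. Adding the two bounds gives
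$$
\int_0^1\rho(w)\,dw\le\frac m{m-1}+\frac{(1+\beta^*)^qP(1)^{1-q}}{1-q}<\infty .
$$
By (9), $\xi_0<\infty$. As $\xi\to\xi_0$ we have $w\to0$, so $f^*\to0$ and $F'=-\xi^{k+1}Y(w)\to0$. Extended by zero, $f^*$ is thus a non-increasing profile with exponent $\beta^*$.

**Regularity.** Let $w$ be so small that $mbw^{m-1}\le\beta^*/2$. If $Y(w)>0$, let $z\in(0,w]$ be a maximum point of $Y$ on $[0,w]$. Then $Y'(z)\ge0$, so (4) and (5) give
$$
\beta^*\le H(z,Y(z))\le\frac{\beta^*}2+\frac{mw^{m+q-1}}{Y(w)} .
$$
Hence $Y(w)=O(w^{m+q-1})$ as $w\to0$. By (10),
$$
(f^*)'=-\frac{\xi^{k-1}Y(w)}{mw^{m-1}}\to0\qquad\text{as }\xi\uparrow\xi_0,
$$
and then $F''\to0$ by (2). As $\xi\to0$, (2) and (7) show that $F''$ has a finite limit. So $f^*\in C^1([0,\infty))$, $F\in C^2([0,\infty))$, and (2) holds for all $\xi>0$.

Since $(f^*)'(0)=F'(0)=0$, the functions $f^*(|x|)$ and $F(|x|)$ are respectively $C^1$ and $C^2$ on $\mathbb R^N$. Thus $U^*$ solves (1) classically.

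## 4. Uniqueness

Let $f$ be any profile, with any exponent $\beta\in\mathbb R$, and let $F,w,y$ now refer to $f$. We compare its orbit with the graph of $Y$ by setting
$$
D=y-Y(w).
$$
By (3) and the equation $Y'+\beta^*=H(w,Y)$,
$$
\dot D+(\beta-\beta^*)\dot w=(\dot y+\beta\dot w)-H(w,Y)\dot w=-(by+w^q)+(bY+w^q)\frac{aw^m+y}{aw^m+Y}.
$$
Putting the right-hand side over a common denominator yields
$$
\dot D+(\beta-\beta^*)\dot w=c(w)D,\qquad c(w):=\frac{w^q-ab\,w^m}{aw^m+Y(w)}. \tag{12}
$$

Let $(\xi_1,\xi_2)$ be a component of $\{\xi>0:f(\xi)>0\}$. Then $\xi_2<\infty$ and $F(\xi_2)=0$. Also $F'(\xi_2)=0$, because $F$ is non-negative and $C^1$. Since $q<m$, it follows that
$$
w\to0,\quad D\to0,\quad\text{and eventually }c(w)>0,\qquad\text{as }\xi\uparrow\xi_2. \tag{13}
$$

**The exponent.** Suppose $\beta\ne\beta^*$, and take the component with $\xi_1=0$. For $Z=D/(\beta-\beta^*)$, identity (12) reads
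$$
\dot Z+\dot w=c(w)Z .
$$
By (7) and (11), $Z/w\to k/N$ as $\xi\to0$, so $Z>0$ for small $\xi$. At a zero of $Z$ we would have $y=Y(w)\ge0$, hence $\dot Z=-\dot w>0$ by (3). This is impossible at a first zero, so $Z>0$ on $(0,\xi_2)$.

By (13), the positive function $Z+w$ is then increasing near $\xi_2$, yet it tends to $0$ there. This contradiction proves $\beta=\beta^*$.

**The profile.** On any component $(\xi_1,\xi_2)$, identity (12) is now the linear equation $\dot D=c(w)D$. By (13), $D^2$ is non-decreasing near $\xi_2$ and tends to $0$. So $D$ vanishes near $\xi_2$, and by linearity it vanishes on the whole component.

Thus $y=Y(w)\ge0$, and $f$ is non-increasing on the component. This forces $\xi_1=0$, since otherwise $f(\xi_1)=0$. So $(0,\xi_2)$ is the only component.

On it, (3) gives $\dot w=-1/\rho(w)$, so $R(w(\xi))/\xi$ is constant by (9). The $k$-th power of this quotient is $e^{-I(w)}/f$, which tends to $1$ as $\xi\to0$. Hence $R(w(\xi))=\xi$. Letting $\xi\uparrow\xi_2$ gives $\xi_2=\xi_0$, and therefore $f=f^*$. This completes the proof of the theorem. ∎

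**Example.** If $m+q=2$ and $\lambda=\sqrt{a/b}$, then $H(w,\lambda w)\equiv m/\lambda$. So $Y=\lambda w$ satisfies the Lemma with $\beta^*=m/\lambda-\lambda$, and the construction gives
$$
\beta^*=\frac{mN}{\sqrt{ab}},\qquad f^*(\xi)=\Big(1-\frac{\xi^2}{\sqrt{ab}}\Big)_+^{1/(m-1)}.
$$
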